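\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\def\G{\mathcal{G}}
\def\PP{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\prf{\emph{Proof: }}
\def\qed{$\hfill\Box$}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Dense layered subgraphs of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{layered} if it can be embedded in two consecutive layers of a hypercube. Let $L(t)$ be the largest number of edges in a layered graph with $t$ vertices. We prove that a layered graph of average degree $d$ has at least $\binom{2d}{d}$ vertices, and that equality holds only for the middle layers graph. This gives the exact value of $L(t)$ for infinitely many $t$.

It follows that $L(t)=\frac14t\log_2t+\frac18t\log_2\log_2t+O(t)$, which closes the gap between the bounds of Axenovich and Sagdeev. We also obtain edge-isoperimetric inequalities for the middle layers graphs and the odd graphs.
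\end{abstract}

\section{Introduction}
For $n\geq 1$ the \emph{hypercube} $\Q_n$ has as its vertices the subsets of $[n]=\{1,\ldots,n\}$, two sets being adjacent when one is obtained from the other by adding an element. The sets of size $r$ form the $r$th \emph{layer}. A graph is \emph{layered} if it is isomorphic to a subgraph of some $\Q_n$ whose vertices lie in two consecutive layers. We define
\[
L(t)=\max\{e(G):G\textrm{ is a layered graph with $t$ vertices}\}.
\]
All logarithms are to base two.

The basic example is the \emph{middle layers graph} $M_d$, induced by layers $d-1$ and $d$ of $\Q_{2d-1}$. It is $d$-regular and has $\binom{2d}{d}$ vertices. We take $M_0$ to be a single vertex. Note that a disjoint union of layered graphs is layered: embed the graphs using disjoint ground sets, and for each graph add a non-empty set of new elements, of suitable size, to all of its vertices.

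Without the restriction to two layers the problem is classical. It is solved by the edge-isoperimetric theorem for the cube (see Harper \cite{H}). In particular a subgraph of $\Q_n$ of average degree $d$ has at least $2^d$ vertices (see also Chung, F\"uredi, Graham and Seymour \cite{CFGS}), so $t$ vertices span at most $\frac12t\log t$ edges. Axenovich and Sagdeev recently showed that the answer for layered graphs is asymptotically half of this.

\begin{theorem}[Axenovich and Sagdeev \cite{AS}]\label{AS:thm}
As $t\to\infty$,
\[
\frac14t\log t+\frac18t\log\log t-O(t)\leq L(t)\leq\frac14t\log t+(1+o(1))t\log\log t.
\]
\end{theorem}

Layered graphs, including their density, were studied by Axenovich, Martin and Winter \cite{AMW} in connection with Tur\'an problems in the cube. A graph that is not layered can be avoided while keeping half of the edges of $\Q_n$, so only layered graphs can have Tur\'an density zero.

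The problem is also related to the Kruskal--Katona theorem. Chao and Yu \cite{CYj}, proving a conjecture of Bollob\'as and Eccles \cite{BE}, showed that if each of $\binom{y}{d}$ sets in one layer contains at least $d$ members of a family $\mathcal{B}$ in the layer below, where $y\geq d$, then $|\mathcal{B}|\geq\binom{y}{d-1}$. It follows that $M_d$ is a smallest layered graph of \emph{minimum} degree $d$. This says much less about $L(t)$, since passing from average degree to minimum degree can halve $d$.

\section{Results}
Our main result is that $M_d$ is also the smallest layered graph of average degree $d$. Thus the middle layers graphs play the same role for two layers as subcubes do for the whole cube.

For real $x\geq0$ we write $\binom{2x}{x}=\Gamma(2x+1)/\Gamma(x+1)^2$. This increases strictly from $1$ to infinity, so for each $t\geq1$ there is a unique $x=x(t)\geq 0$ with $t=\binom{2x}{x}$.

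\begin{theorem}\label{main:thm}
Let $G$ be a layered graph with $t\geq1$ vertices and average degree $d$ (not necessarily an integer).
\begin{itemize}
\item[(i)] (Size) We have $t\geq\binom{2d}{d}$. Equivalently, $e(G)\leq x(t)t/2$.
\item[(ii)] (Uniqueness) Equality holds if and only if $d$ is an integer and $G$ is isomorphic to $M_d$.
\end{itemize}
\end{theorem}

In particular, for every integer $d\geq0$,
\[
L\left(\binom{2d}{d}\right)=\frac d2\binom{2d}{d}.
\]
For general $t$ we do not obtain the exact value of $L(t)$, but we determine it to within $5t/4$. This shows that the lower bound in Theorem \ref{AS:thm} is the correct one.

\begin{theorem}\label{L:thm}
If $t\geq2$ and $x=x(t)$ then $(x-5/2)t/2\leq L(t)\leq xt/2$. Consequently
\[
L(t)=\frac14t\log t+\frac18t\log\log t+c(t)t,
\]
where $c(t)$ is bounded and $\limsup_{t\to\infty}c(t)=\frac18\log\frac{\pi}{2}$.
\end{theorem}

Finally we record three consequences of Theorem \ref{main:thm}. For $n\geq2$ the \emph{odd graph} $O_n$ has as its vertices the $(n-1)$-subsets of $[2n-1]$, with disjoint sets adjacent. Like $M_n$ it is $n$-regular.

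\begin{cor}\label{iso:cor}
Let $n\geq2$.
\begin{itemize}
\item[(i)] If $U\subseteq V(M_n)$ and $|U|=\binom{2x}{x}$ then at least $(n-x)|U|$ edges leave $U$. This is best possible for $x=0,1,\ldots,n$.
\item[(ii)] If $U\subseteq V(O_n)$ and $|U|=\frac12\binom{2x}{x}$ then at least $(n-x)|U|$ edges leave $U$.
\item[(iii)] If a graph $H$ has average degree $d$ and fewer than $\binom{2d}{d}$ vertices then $\Q_n$ has an $H$-free subgraph with at least $e(\Q_n)/2$ edges.
\end{itemize}
\end{cor}

\section{Proofs}
The plan is to compress the vertex set of a layered graph and then describe each vertex by the elements in which it differs from one fixed vertex. This gives a family of pairs of sets that is closed under taking shadows, and the number of edges is at most the total rank of these pairs. A theorem of Kruskal--Katona type then bounds the total rank.

For real $x$ and an integer $k\geq0$ let $\binom xk=x(x-1)\cdots(x-k+1)/k!$.

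\begin{lem}\label{binom:lem}
Let $x>0$ and $b_k=\binom xk^2$.
\begin{itemize}
\item[(i)] $\sum_{k\geq0}b_k=\binom{2x}{x}$ and $\sum_{k\geq0}kb_k=\frac x2\binom{2x}{x}$.
\item[(ii)] If $k\geq1$, $y\geq k$ and $y>x$ then $\binom yk^2>b_k$.
\end{itemize}
\end{lem}
\prf
The first identity in (i) is Gauss's evaluation of ${}_2F_1(-x,-x;1;1)$. For the second, $(k+1)^2b_{k+1}=(x-k)^2b_k$ gives
\[
K^2b_K=\sum_{k=0}^{K-1}\left((k+1)^2b_{k+1}-k^2b_k\right)=x\sum_{k=0}^{K-1}(x-2k)b_k.
\]
The left side tends to zero as $K\to\infty$, because $\binom xK=O(K^{-1-x})$.

For (ii), the function $z\mapsto\binom zk$ is non-negative and strictly increasing for $z\geq k-1$, which deals with the case $x\geq k-1$. Otherwise $m=\lceil x\rceil$ satisfies $1\leq m\leq k-1$, and $|\binom xk|\leq m!(k-m)!/k!<1\leq\binom yk$.
\qed

\bigskip
A \emph{pair of rank $k$} is an ordered pair $(S,T)$ of sets with $|S|=|T|=k$. The \emph{shadow} of a family $\PP$ of pairs is
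\[
\partial\PP=\{(S\setminus\{s\},T\setminus\{\tau\}):(S,T)\in\PP,\ s\in S,\ \tau\in T\}.
\]
We say that $\PP$ is \emph{closed} if $\partial\PP\subseteq\PP$. We need the two-dimensional case of Bukh's Kruskal--Katona theorem.

\begin{theorem}[Bukh \cite{B}]\label{bukh:thm}
If $\PP$ consists of $\binom yk^2$ pairs of rank $k\geq1$, where $y\geq k$ is real, then $|\partial\PP|\geq\binom{y}{k-1}^2$.
\end{theorem}

For completeness we include a short proof, using the mixing argument from Chao and Yu's entropy proof of the one-dimensional case \cite{CYe}. Here $H$ denotes Shannon entropy.

\medskip
\prf
Suppose that $\alpha,\beta,W$ are random variables with finite range, that $\alpha\neq\beta$ always, and that $(\alpha,W)$ and $(\beta,W)$ have the same distribution. We claim that
\begin{equation}\label{mix:eq}
2^{H(\alpha|W)}\geq2^{H(\beta|\alpha,W)}+1.
\end{equation}
Put $a=2^{H(\beta|\alpha,W)}$ and $p=a/(a+1)$. Toss an independent coin, and let $\gamma=\beta$ with probability $p$ and $\gamma=\alpha$ otherwise. Then $(\gamma,W)$ has the same distribution as $(\alpha,W)$, and the result of the toss is determined by $\alpha$ and $\gamma$. Hence
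\begin{eqnarray*}
H(\alpha|W)=H(\gamma|W)&\geq&H(\gamma|\alpha,W)\\
&=&-p\log p-(1-p)\log(1-p)+p\log a\ =\ \log(a+1),
\end{eqnarray*}
which is (\ref{mix:eq}).

Now choose $(S,T)\in\PP$ uniformly, and take independent uniform orderings $s_1,\ldots,s_k$ of $S$ and $\tau_1,\ldots,\tau_k$ of $T$. Writing $s_{<i}$ for $(s_1,\ldots,s_{i-1})$ and so on, set
\[
u_i=2^{H(s_i|s_{<i},\tau_{<i})},\qquad v_i=2^{H(\tau_i|s_{\leq i},\tau_{<i})},\qquad g_i=\sqrt{u_iv_i}.
\]
For $i<k$ apply (\ref{mix:eq}) with $\alpha=s_i$, $\beta=s_{i+1}$, $W=(s_{<i},\tau_{<i})$, and again with $\alpha=\tau_i$, $\beta=\tau_{i+1}$, $W=(s_{\leq i},\tau_{<i})$. Further conditioning cannot increase entropy, so $u_i\geq u_{i+1}+1$ and $v_i\geq v_{i+1}+1$. By Cauchy--Schwarz,
\[
g_i\geq\sqrt{(u_{i+1}+1)(v_{i+1}+1)}\geq g_{i+1}+1.
\]
The chain rule gives $\prod_{i=1}^ku_iv_i=(k!)^2|\PP|$, that is
\[
g_1g_2\cdots g_k=y(y-1)\cdots(y-k+1).
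\]
Thus $g_k\leq y-k+1$, since otherwise $g_i>y-i+1$ for every $i$. Finally $(s_{<k},\tau_{<k})$ takes at most $((k-1)!)^2|\partial\PP|$ values, so
\[
(k-1)!\sqrt{|\partial\PP|}\geq g_1\cdots g_{k-1}\geq y(y-1)\cdots(y-k+2),
\]
as required.
\qed

\begin{lem}\label{closed:lem}
If $\PP$ is a closed family of pairs and $|\PP|=\binom{2x}{x}$, where $x>0$, then
\[
\sum_{(S,T)\in\PP}|S|\leq\frac x2|\PP|.
\]
If equality holds then $x$ is an integer and there are sets $S_0,T_0$ of size $x$ such that $\PP$ consists of all pairs $(S,T)$ with $S\subseteq S_0$, $T\subseteq T_0$ and $|S|=|T|$.
\end{lem}
\prf
Let $n_k$ be the number of pairs of rank $k$ in $\PP$ and let $b_k=\binom xk^2$. We have $n_0=b_0=1$ and, by Lemma \ref{binom:lem} (i), $\sum_kn_k=\sum_kb_k$.

Suppose that $k\geq2$ and $n_k>b_k$. Then $n_k\geq1$, so $n_k=\binom yk^2$ for some $y\geq k$. We must have $y>x$, as $k\leq y\leq x$ would give $n_k\leq b_k$. Since $\PP$ is closed, Theorem \ref{bukh:thm} and Lemma \ref{binom:lem} (ii) give
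\[
n_{k-1}\geq\binom{y}{k-1}^2>b_{k-1}.
\]

If $n_k>b_k$ for some $k$, let $K$ be the largest such index. By the previous paragraph $n_k\geq b_k$ for all $k\leq K$, while $n_k\leq b_k$ for all $k>K$. Hence
\[
\sum_kk(n_k-b_k)=\sum_k\left(k-K-\tfrac12\right)(n_k-b_k)<0,
\]
because no term on the right is positive and the term $k=K$ is negative. By Lemma \ref{binom:lem} (i) the required inequality holds strictly.

Otherwise $n_k\leq b_k$ for all $k$, and since the sums agree $n_k=b_k$ for all $k$. We then have equality. As $\PP$ is finite some $b_k$ is zero, so $x$ is an integer. Now $n_x=1$; let $(S_0,T_0)$ be the pair of rank $x$. Since $\PP$ is closed it contains all $\binom{2x}{x}$ pairs with $S\subseteq S_0$, $T\subseteq T_0$ and $|S|=|T|$, and so it contains no others.
\qed

\bigskip
We now turn to the compressions. Fix $r\geq0$ and let $\G$ be a finite family of sets of positive integers, each of size $r$ or $r+1$. Let $e(\G)$ be the number of edges of the cube spanned by $\G$. We use two operations, both of which preserve $|\G|$.
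\begin{itemize}
\item A \emph{shift}. Choose $i<j$ and let $\sigma$ be the transposition of $i$ and $j$. Replace by $\sigma Z$ every $Z\in\G$ such that $j\in Z$, $i\notin Z$ and $\sigma Z\notin\G$. We say that $\G$ is \emph{shifted} if no shift changes it.
\item A \emph{drop}. This applies only when $\G$ is shifted. Choose $Y\in\G$ of size $r+1$ and $s\in Y$ such that $s>r$ and $Y\setminus\{s\}\notin\G$. Replace $Y$ by $Y\setminus\{s\}$.
\end{itemize}
Shifts are the standard compressions of Erd\H os, Ko and Rado \cite{EKR}, and were applied to layered graphs in \cite{AMW}. Drops move vertices from one layer to the other, which will allow us to treat the two layers as a single closed family.

\begin{lem}\label{comp:lem}
Neither a shift nor a drop decreases $e(\G)$.
\end{lem}
\prf
For a shift, partition the edges between the two layers into orbits under $\sigma$. We show that in no orbit does the number of edges spanned by $\G$ decrease. Let $f$ be the indicator function of $\G$. If $i\in Z$ and $j\notin Z$ then the shift replaces $f(Z)$ by the larger of $f(Z),f(\sigma Z)$, and $f(\sigma Z)$ by the smaller. It does not alter $f$ on sets fixed by $\sigma$.

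Consider an edge $ZZ'$. If both ends are fixed by $\sigma$ then nothing changes. If $Z'$ is fixed and $Z$ is not then the orbit contributes $f(Z')(f(Z)+f(\sigma Z))$, which is unchanged. If neither end is fixed then both contain exactly one of $i$ and $j$, and since they are adjacent it is the same one. The orbit then contributes $f(Z)f(Z')+f(\sigma Z)f(\sigma Z')$, which does not decrease by the rearrangement inequality.

For a drop, let $X=Y\setminus\{s\}$ and let $h$ be the number of elements of $Y$ greater than $s$. If $i\in Y$ and $i<s$ then $Y\setminus\{i\}\notin\G$, since $\G$ is shifted and replacing $s$ by $i$ in this set gives $X\notin\G$. So $Y$ has at most $h$ neighbours in $\G$. On the other hand, if $i<s$ and $i\notin Y$ then $X\cup\{i\}\in\G\setminus\{Y\}$, again because $\G$ is shifted. Since $Y$ has $r-h$ elements less than $s$, the number of such $i$ is
\[
(s-1)-(r-h)\geq h.
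\]
Thus replacing $Y$ by $X$ does not decrease the number of edges.
\qed

\bigskip
\emph{Proof of Theorem \ref{main:thm}: }
The case $t=1$ is trivial, so let $t\geq2$ and $x=x(t)$. Embed $G$ in layers $r$ and $r+1$ of a cube and let $\G_0$ be its vertex set. Apply shifts and drops that change the family for as long as possible. Each one decreases $\sum_{Z\in\G}\sum_{i\in Z}i$, so we obtain a finite sequence $\G_0,\G_1,\ldots,\G_m$. The last family is shifted and admits no drop, and by Lemma \ref{comp:lem}
\begin{equation}\label{chain:eq}
e(G)\leq e(\G_0)\leq e(\G_1)\leq\cdots\leq e(\G_m).
\end{equation}

For $Z\in\G_m$ define
\[
S(Z)=Z\setminus[r],\qquad
T(Z)=\left\{\begin{array}{ll}{[r]}\setminus Z,&\textrm{if }|Z|=r,\\ ([r]\setminus Z)\cup\{0\},&\textrm{if }|Z|=r+1.\end{array}\right.
\]
Then $|S(Z)|=|T(Z)|$, and this pair determines $Z$. So $\PP=\{(S(Z),T(Z)):Z\in\G_m\}$ is a family of $t$ pairs.

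We check that $\PP$ is closed. Let $Z\in\G_m$, $s\in S(Z)$ and $\tau\in T(Z)$. If $\tau\neq0$ then $\tau\leq r<s$, so $(Z\setminus\{s\})\cup\{\tau\}\in\G_m$ because $\G_m$ is shifted. If $\tau=0$ then $|Z|=r+1$, so $Z\setminus\{s\}\in\G_m$ because $\G_m$ admits no drop. In both cases the pair corresponding to the new set is $(S(Z)\setminus\{s\},T(Z)\setminus\{\tau\})$.

Now consider an edge spanned by $\G_m$, with ends $X$ and $Y=X\cup\{i\}$. If $i>r$ then $i\in S(Y)$ and we assign the edge to $Y$. If $i\leq r$ then $i\in T(X)$ and we assign it to $X$. Each $Z$ is assigned at most $|S(Z)|=|T(Z)|$ edges, so Lemma \ref{closed:lem} gives
\begin{equation}\label{count:eq}
e(\G_m)\leq\sum_{(S,T)\in\PP}|S|\leq\frac{xt}{2}.
\end{equation}
With (\ref{chain:eq}) this gives $d\leq x$, proving (i).

\medskip
For (ii), it is clear that $M_d$ gives equality. Conversely suppose that $d=x$, so that equality holds throughout (\ref{chain:eq}) and (\ref{count:eq}). By Lemma \ref{closed:lem}, $d$ is a positive integer. Call a family \emph{standard} if it is of the form
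\[
\{K\cup Z:Z\subseteq F,\ |Z|\in\{d-1,d\}\},
\]
where $K$ and $F$ are disjoint, $|K|=r-d+1$ and $|F|=2d-1$. Such a family consists of all sets of size $r$ or $r+1$ in the subcube $\{Z:K\subseteq Z\subseteq K\cup F\}$, and it induces a copy of $M_d$. Since $e(G)=e(\G_0)$ it is enough to show that $\G_0$ is standard.

Let $S_0$ and $T_0$ be given by Lemma \ref{closed:lem}. As $\G_m$ spans an edge it contains a set of size $r+1$, so $0\in T_0$. Hence $\G_m$ is standard, with $K=[r]\setminus T_0$ and $F=S_0\cup(T_0\setminus\{0\})$. We now suppose that $\G'=\G_l$ is standard, for some $l\geq1$, and show that $\G=\G_{l-1}$ is standard too.

Suppose first that $\G'$ was obtained by a drop, replacing $Y$ by $X$. Since $Y\notin\G'$ it lies outside the subcube of $\G'$, so $X$ is its only neighbour in that subcube. Then $Y$ is isolated in $\G$ and $e(\G)=e(\G')-d$, a contradiction.

So $\G'$ was obtained by a shift, with transposition $\sigma$ of $i<j$. Let
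\[
U=\{Z\in\G':\sigma Z\notin\G'\}.
\]
Every member of $U$ contains $i$ but not $j$, and $\G=(\G'\setminus U')\cup\sigma U'$ for some non-empty $U'\subseteq U$. As $U$ is non-empty, $i$ and $j$ are not both in $F$. Hence $\sigma$ moves out of the subcube every one of its vertices that contains $i$ but not $j$, and so
\[
U=\{Z\in\G':i\in Z,\ j\notin Z\}.
\]
This is the intersection of a subcube with two consecutive layers, so it induces a connected graph.

If $U'\neq U$ there is therefore an edge between $U'$ and $U\setminus U'$. Its orbit under $\sigma$ contributes one to $e(\G')$ and nothing to $e(\G)$. By the proof of Lemma \ref{comp:lem} no orbit contributes more to $e(\G)$ than to $e(\G')$, so $e(\G)<e(\G')$, a contradiction. Hence $U'=U$. Since $\G'\setminus U$ is invariant under $\sigma$ we have $\G=\sigma\G'$, which is standard.
\qed

\bigskip
\emph{Proof of Theorem \ref{L:thm}: }
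The upper bound is Theorem \ref{main:thm} (i). For the lower bound let $d=\lfloor x\rfloor$ and $t_i=\binom{2i}{i}$. Form a layered graph on $t$ vertices by taking as many disjoint copies of $M_d$ as will fit, then as many copies of $M_{d-1}$ as will fit on the remaining vertices, and so on down to $M_0$. For $1\leq i\leq d$, fewer than $t_i$ vertices have degree less than $i$. Since $t_{i+1}\geq3t_i$ for $i\geq1$, the sum of the degrees is at least
\[
\sum_{i=1}^d(t-t_i)\geq dt-\frac32t_d\geq\left(x-\frac52\right)t.
\]

By Stirling's formula $\log t=2x-\frac12\log(\pi x)+o(1)$, and so
\[
\frac x2=\frac14\log t+\frac18\log\log t+\frac18\log\frac\pi2+o(1).
\]
Hence $c(t)$ is bounded and $\limsup c(t)\leq\frac18\log\frac\pi2$. The values $t=\binom{2d}{d}$, for which $L(t)=xt/2$, show that equality holds.
\qed

\bigskip
\emph{Proof of Corollary \ref{iso:cor}: }
In (i) the graph induced by $U$ has average degree at most $x$, and $M_n$ is $n$-regular. This gives the inequality. It is best possible because $M_n$ contains an induced copy of $M_x$ for $x=0,1,\ldots,n$.

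For (ii) let $\G$ consist of the members of $U$ and their complements in $[2n-1]$. This is a family of $2|U|=\binom{2x}{x}$ sets in layers $n-1$ and $n$, and it spans twice as many edges as $U$ does in $O_n$. So the subgraph of $O_n$ induced by $U$ has average degree at most $x$.

For (iii) split the edges of $\Q_n$ into two subgraphs according to the parity of the size of the lower end. Each is a disjoint union of layered graphs and so is layered. By Theorem \ref{main:thm} neither contains $H$.
\qed

\section{Questions}
We know $L(t)$ exactly when $t=\binom{2d}{d}$. The next case to consider is given by layers $d-1$ and $d$ of $\Q_{2d}$.

\begin{question}
Is $L\left(\binom{2d+1}{d}\right)=d\binom{2d}{d}$ for all $d\geq1$?
\end{question}

It would also be interesting to determine the function $c(t)$ of Theorem \ref{L:thm} up to an error of $o(1)$.

Our proof moves vertices between the two layers, so it takes no account of their individual sizes. One could ask for an inequality that does.

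\begin{question}
Let $\mathcal{A}$ and $\mathcal{B}$ be families in consecutive layers with $e\geq1$ edges between them, and put $a=e/|\mathcal{A}|$ and $b=e/|\mathcal{B}|$. Must we have
\[
e\geq\frac{\Gamma(a+b)}{\Gamma(a)\Gamma(b)}\,?
\]
\end{question}

Equality holds for any two complete consecutive layers of a cube. The case $a=b$ is Theorem \ref{main:thm}, and the case in which every member of $\mathcal{A}$ has degree exactly $a$ follows from the theorem of Chao and Yu \cite{CYj}.

\end{document}
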